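\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IN}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pin}{\partial_{\rm int}}

\begin{document}

\begin{center}
{\bf A ONE-STEP PROOF OF THE DECOUPLING INEQUALITIES\\
FOR RANDOM INTERLACEMENTS ON $\pmb{G\times\IZ}$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
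\end{center}

\begin{abstract}
We give a short proof of Sznitman's decoupling inequalities for random interlacements on $G\times\IZ$. It rests on one observation: when a trajectory is cut at its passage from one set to a distant one, the interlacement measure is submultiplicative, up to a Green function factor. This decouples any number of sets at once, on an arbitrary transient weighted graph, with no Harnack inequality, no soft local times and no induction on scales. We then recover the finiteness of the percolation threshold $u_*$ of the vacant set, its positivity when the Green function decays with an exponent $\nu\ge1$, and the stretched exponential bounds in both phases.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The random interlacement $\cI^u$ at level $u$ is the set visited by a Poisson cloud of doubly infinite random walk trajectories, see \cite{S10}, \cite{Tei}. Its correlations decay only as fast as the Green function, which is the main obstacle in the study of the vacant set $\cV^u=E\setminus\cI^u$ of the underlying graph $E$. In \cite{S12} Sznitman showed that monotone events in $2^n$ distant balls nevertheless behave almost as independent events, provided the level is changed slightly. These decoupling inequalities are the central result of \cite{S12}. The purpose of this note is to give them a simpler proof.

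We work in the setting of \cite{S12}. Let $G$ be an infinite connected graph of bounded degree, with edge weights bounded above and below by positive constants. Let $E=G\times\IZ$, with unit weights on the edges in the $\IZ$-direction. Given $\alpha>1$ and $2\le\beta\le\alpha+1$, we set $\nu=\alpha-\frac\beta2>0$ and
\[
d\big((y,z),(y',z')\big)=\max\big(d_G(y,y'),\,|z-z'|^{2/\beta}\big),
\]
with $d_G$ the graph distance on $G$. Closed $d$-balls are denoted by $B(x,r)$. We assume that balls of $G$ with radius $R\ge\frac12$ have volume of order $R^\alpha$, and that the Green density of $E$ satisfies
\begin{equation}\label{green}
c\,(d(x,x')\vee1)^{-\nu}\le g(x,x')\le c'(d(x,x')\vee1)^{-\nu}.
\end{equation}

Let $L_0\ge1$, $\ell_0>1$ and $L_k=\ell_0^kL_0$. An \emph{embedding of depth $n$} is a family of points $x_m\in E$, indexed by the nodes $m\in\bigcup_{j\le n}\{1,2\}^j$ of the dyadic tree, such that the children $m1,m2$ of each $m\in\{1,2\}^{n-k}$, $1\le k\le n$, satisfy
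\begin{equation}\label{emb}
B(x_{m1},10L_{k-1})\cup B(x_{m2},10L_{k-1})\subseteq B(x_m,10L_k),\qquad d(x_{m1},x_{m2})\ge \frac{L_k}{100}.
\end{equation}
We view an event $A\subseteq\{0,1\}^E$ as a family of subsets of $E$, and write $A^u=\{\cI^u\in A\}$.

\begin{theorem}[Decoupling inequalities]\label{main}
There is $c_1>0$ such that the following holds for $K>0$, $0<\nu'<\nu$, $\ell_0\ge c(K,\nu')$, $L_0\ge1$, $n\ge0$ and any embedding of depth $n$. For $m\in\{1,2\}^n$, let $A_m$ be a decreasing and $B_m$ an increasing event, depending only on $B(x_m,10L_0)$. Let $u>0$ and
\[
\delta=c_1\sqrt K\,\ell_0^{-(\nu-\nu')/2},\qquad v\ge(1+\delta)u,\qquad \ve=\exp\{-KuL_0^\nu\ell_0^{\nu'}\}.
\]
Then, with $m$ running over $\{1,2\}^n$,
\begin{equation}\label{dec}
\IP\Big[\bigcap_mA_m^v\Big]\le\prod_m\big(\IP[A_m^u]+\ve\big),\qquad
\IP\Big[\bigcap_mB_m^u\Big]\le\prod_m\big(\IP[B_m^v]+\ve\big).
\end{equation}
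\end{theorem}

This contains Theorem 2.6 of \cite{S12}. That theorem, trivial for $n=0$, asserts the first inequality for $(u,v)=(u_0,u_n^+)$ and the second for $(u,v)=(u_n^-,u_0)$, where
\[
u_n^\pm=u_0\prod_{1\le k\le n}(1+\delta k^{-3/2})^{\pm1},
\]
with error terms at least $2\ve$. Its versions for $u_\infty^\pm$ follow by monotonicity. Thus only the first factor of the product is needed.

We also derive the percolation results of \cite{S12}. A \emph{half-plane} $\cP$ is the product of a semi-infinite geodesic of $G$ with $\IZ$. We identify it with $\IN\times\IZ$, and call \emph{$*$-path} a path in $\cP$ which may also take diagonal steps. A \emph{crossing of $(x,L)$} is a path, or a $*$-path, inside $B(x,2L)$ from $B(x,L)$ to the interior boundary $\pin B(x,2L)$. Set
\begin{align*}
p(u,L)&=\sup_{x\in E}\IP[\text{some path in $\cV^u$ is a crossing of $(x,L)$}],\\
\wt p(u,L)&=\sup_{\cP,\,x\in\cP}\IP[\text{some $*$-path in $\cI^u\cap\cP$ is a crossing of $(x,L)$}].
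\end{align*}
Let $u_*$ be the infimum of the levels at which $\cV^u$ has a.s.\ no infinite component, and
\[
u_{**}=\inf\big\{u\ge0:\ \liminf_{L\to\infty}p(u,L)=0\big\},\qquad
\wt u=\inf\big\{u\ge0:\ \liminf_{L\to\infty}\wt p(u,L)>0\big\}.
\]
A function of $L\ge1$ is \emph{stretched exponentially small} if it is at most $ae^{-a'L^\kappa}$ for some $a,a'>0$ and $0<\kappa<1$, which may depend on $u$.

\begin{theorem}\label{perc}
\leavevmode

\noindent{\rm 1)} One has $u_*\le u_{**}<\infty$, and $p(u,L)$ is stretched exponentially small when $u>u_{**}$.

\noindent{\rm 2)} Let $0<u<\wt u$. Then $\wt p(u,L)$ is stretched exponentially small, and so is
\begin{equation}\label{fin}
\sup_{\cP,\,x\in\cP}\IP[\text{the component of $x$ in $\cV^u\cap\cP$ is finite and meets $\pin B(x,L)$}].
\end{equation}
For each $\cP$, the set $\cV^u\cap\cP$ has a.s.\ an infinite component. In particular $\wt u\le u_*$.

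\noindent{\rm 3)} If $\nu\ge1$, then $\wt u>0$.
\end{theorem}

Two routes to such inequalities are known. The proof in \cite{S12} (see also \cite{DRS} for $\IZ^d$) separates two groups of balls at a time. It decomposes trajectories into excursions, controls their entrance laws by chaining a Harnack inequality, constructs an auxiliary set of prescribed capacity at each scale, and ends with an induction over the tree. The second route is the soft local time coupling of Popov and Teixeira \cite{PT}. On $\IZ^d$ it even handles two sets much closer than their diameters, a case we do not address. Drewitz, Pr\'evost and Rodriguez \cite{DPR} carried it over to a class of graphs containing the present one, again with a Harnack inequality and chaining; they also proved that $u_*>0$ when $\nu<1$. Soft local times decouple many boxes simultaneously in \cite{S17} and \cite{Pre}. R\'ath's short proof \cite{Rath} of $0<u_*<\infty$ on $\IZ^d$ bypasses decoupling, and does not yield (\ref{dec}).

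Here is the idea of our proof. Given sets $C_m$, we record only the \emph{word} formed by the successive visits of a trajectory to $\bigcup_mC_m$. The intensity $\mu$ of these words is an explicit product, and one time reversal shows that
\begin{equation}\label{idea}
\mu(ww')\le4\gamma_{mm'}\,\mu(w)\,\mu(w')
\end{equation}
when $w$ ends in $C_m$ and $w'$ starts in another set $C_{m'}$. The factor $\gamma_{mm'}$ is a bound on the Green density between neighborhoods of the two sets. Consequently the words that visit several sets are dominated by independent words that each stay in one set. A geometric series shows that few of these are needed, so a small increase of the level supplies them.

The last step is the sprinkling of \cite{S10}, \cite{SS}, \cite{S12}. From \cite{S12} we take the comparison of a compound Poisson number of independent pieces with a Poisson number, and the idea of enlarging the sets to improve this comparison. What appears to be new is (\ref{idea}), and its use to treat all the sets in one step. The renormalization and duality arguments for Theorem \ref{perc} follow \cite{S12}, but Lemma \ref{seed} replaces the longer hitting estimates used there for part 3).

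Section 1 recalls standard facts. Section 2 contains the whole proof of Theorem \ref{main}. Sections 3 and 4 prove Theorem \ref{perc}. Positive constants $c,c'$ may vary from line to line, while numbered ones are fixed. They depend only on the weighted graph, unless other parameters are displayed. Statement numbers from \cite{S12} refer to its arXiv version.

\section{Notation and standard facts}

This section fixes notation and lists the facts on walks and interlacements that we use. Up to (\ref{void}), $E$ can be any connected, locally finite, transient weighted graph.

For $U\subseteq E$, let $\partial U$ be the set of points outside $U$ with a neighbor in $U$. Put $\ov U=U\cup\partial U$ and $\pin U=\partial(E\setminus U)$. Let $\rho(x)$ be the sum of the weights of the edges at $x$, and $P_x$ the law of the walk $(X_n)$ started at $x$. The walk is reversible for $\rho$, and $g(x,y)=\rho(y)^{-1}\sum_{n\ge0}P_x[X_n=y]$ is symmetric. We write $H_U$ for the first $n\ge0$ with $X_n\in U$, $\wt H_U$ for the first such $n\ge1$, and $T_U=H_{E\setminus U}$.

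The equilibrium measure of a finite set $C$ is $e_C(y)=\rho(y)P_y[\wt H_C=\infty]1_C(y)$, and its total mass is $\capa(C)$. It is supported on $\pin C$, and $e_C\le e_{C'}$ on $C'$ when $C'\subseteq C$. Decomposing at the last visit to $C$ gives
\begin{equation}\label{last}
P_x[H_C<\infty]=\sum_{y\in C}g(x,y)\,e_C(y).
\end{equation}

The interlacement process is a Poisson process of doubly infinite trajectories modulo time shift, with labels in $(0,\infty)$. The set $\cI^u$ is the union of the ranges of the trajectories with label at most $u$. We only use the defining property (see \cite{Tei}, Section 2): for finite $C$, the trajectories meeting $C$, observed from their first visit to $C$ onward, form with their labels a Poisson process of intensity $P_{e_C}\otimes du$. Here $P_{e_C}=\sum_ye_C(y)P_y$. In particular
\begin{equation}\label{void}
\IP[\cI^u\cap C=\emptyset]=e^{-u\capa(C)}.
\end{equation}
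The elementary properties of Poisson processes used below can be found in \cite{LP}.

Now let $E=G\times\IZ$. Neighbors are at $d$-distance $1$, so $r-1<d(x,y)\le r$ for $y\in\pin B(x,r)$. Applying (\ref{last}) at the center of the ball, and then (\ref{green}), we get
\begin{equation}\label{cap}
c\,r^\nu\le\capa(B(x,r))\le c'r^\nu\quad\text{for }r\ge1.
\end{equation}
Similarly $\capa(\{x\})=g(x,x)^{-1}\ge c$. Balls of $E$ with radius $R\ge\frac12$ have volume of order $R^\lambda$, where $\lambda=\alpha+\frac\beta2$. Taking a maximal set of points at mutual distances larger than $r$, we see that for $1\le r\le R$,
\begin{equation}\label{cover}
\text{any $S\subseteq B(x,R)$ is covered by at most $c(R/r)^\lambda$ balls of radius $r$ centered in $S$.}
\end{equation}

\section{Cutting trajectories and decoupling}

We first prove a decoupling inequality on an arbitrary transient weighted graph. Theorem \ref{main} will follow by applying it once, to balls of a suitable radius.

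Let $M$ be a finite index set. For $m\in M$ let $\emptyset\ne C_m\subseteq U_m$ be finite sets, with the $\ov U_m$ pairwise disjoint. Define the symmetric matrix
\[
\gamma_{mm'}=\max_{z\in\ov U_m,\,z'\in\ov U_{m'}}g(z,z')\quad(m\ne m'),\qquad
\gamma_{mm}=\max_{z\in\partial U_m,\,z'\in C_m}g(z,z'),
\]
and measure the interaction between the sets by
\begin{equation}\label{b}
b=4\max_{m\in M}\sum_{m'\in M}\gamma_{mm'}\capa(C_{m'}).
\end{equation}

\begin{theorem}\label{gen}
Assume that $b\le\frac14$, $u>0$ and $v\ge(1+100b)u$. Let $A_m$ be decreasing and $B_m$ increasing events depending only on $C_m$. Then, with $\ve_m=\exp\{-\frac18(v-u)\capa(C_m)\}$,
\begin{equation}\label{gendec}
\IP\Big[\bigcap_{m\in M}A_m^v\Big]\le\prod_{m\in M}\big(\IP[A_m^u]+\ve_m\big),\qquad
\IP\Big[\bigcap_{m\in M}B_m^u\Big]\le\prod_{m\in M}\big(\IP[B_m^v]+\ve_m\big).
\end{equation}
\end{theorem}

Put $C=\bigcup_mC_m$, $e=e_C$, and $q(y,y')=P_y[\wt H_C<\infty,\,X_{\wt H_C}=y']$. A \emph{word} is a finite non-empty sequence of points of $C$, its letters. Each trajectory meeting $C$ spells the word of its successive visits to $C$. By the strong Markov property, the words of the trajectories with label at most $u$ form a Poisson process of intensity $u\mu$, where
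\begin{equation}\label{mu}
\mu(y_0,\dots,y_n)=e(y_0)\,q(y_0,y_1)\cdots q(y_{n-1},y_n)\,\frac{e(y_n)}{\rho(y_n)}.
\end{equation}
The set of their letters is $\cI^u\cap C$. The next lemma is the only estimate on the walk that we need.

\begin{lemma}\label{cut}
Assume $b\le\frac14$. If the word $w$ ends in $C_m$ and the word $w'$ starts in $C_{m'}$, with $m\ne m'$, then their concatenation satisfies $\mu(ww')\le4\gamma_{mm'}\,\mu(w)\,\mu(w')$.
\end{lemma}

\begin{proof}
By (\ref{mu}) it suffices to show that, for $y\in C_m$ and $y'\in C_{m'}$,
\begin{equation}\label{key}
\rho(y)\,q(y,y')\le4\gamma_{mm'}\,e(y)\,e(y').
\end{equation}
Let $h(y)=P_y[T_{U_m}<\wt H_C]$ and $h(y')=P_{y'}[T_{U_{m'}}<\wt H_C]$. By (\ref{last}) and (\ref{b}), a walk started on $\partial U_m$ enters $C$ with probability at most $b/4\le\frac12$, and the same holds for $\partial U_{m'}$. Hence
\begin{equation}\label{esc}
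\rho(y)h(y)\le2e(y),\qquad\rho(y')h(y')\le2e(y').
\end{equation}
Let $z\in\partial U_m$. Reversing the paths from $z$ to $y'$, and noting that a walk from $y'$ must leave $U_{m'}$ in order to visit $z$, we find
\[
P_z[H_C<\infty,\,X_{H_C}=y']=\frac{\rho(y')}{\rho(z)}\sum_{n\ge1}P_{y'}[X_n=z,\ n<\wt H_C]\le\rho(y')\,h(y')\,\gamma_{mm'}.
\]
The Markov property at time $T_{U_m}$ now gives $q(y,y')\le h(y)\rho(y')h(y')\gamma_{mm'}$. Together with (\ref{esc}) this is (\ref{key}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
Let $W_m$ be the set of words with all letters in $C_m$, and $s_m=\mu(W_m)$. Every word factors uniquely as $w_1\cdots w_k$ with $w_i\in W_{m_i}$ and $m_i\ne m_{i+1}$. Call $\tau=(m_1,\dots,m_k)$ its \emph{itinerary}, and call the word \emph{long} if $k\ge2$. By Lemma \ref{cut},
\begin{equation}\label{prod}
\mu(w_1\cdots w_k)\le\prod_{i=1}^k\mu(w_i)\prod_{i=1}^{k-1}4\gamma_{m_im_{i+1}}.
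\end{equation}
Summed over the words with itinerary $\tau$, the right-hand side equals
\[
\pi(\tau)=\prod_{i=1}^k s_{m_i}\prod_{i=1}^{k-1}4\gamma_{m_im_{i+1}}.
\]
By (\ref{void}), the words with at least one letter in $C_m$ have mass $\capa(C_m)$, so $s_m\le\capa(C_m)$. Fix $m_i=m$ and sum over the other entries of $\tau$, working inward from both ends. Each summation contributes a factor at most $b$, whence
\begin{equation}\label{sum}
\sum_{\tau\text{ of length }k}\pi(\tau)\,\#\{i:m_i=m\}\le k\,b^{k-1}s_m.
\end{equation}
In particular
\begin{equation}\label{mass}
\capa(C_m)\le\sum_{k\ge1}k\,b^{k-1}s_m=\frac{s_m}{(1-b)^2}\le2s_m.
\end{equation}

Let $\cJ_m^t$ be the set of letters of the words in $W_m$ with label at most $t$. Then $\cJ^t_m\subseteq\cI^t\cap C_m$. The sets $\cJ_m^t$, $m\in M$, are independent of each other and of the long words. Put $a_m=\IP[\cJ_m^v\in B_m]$. We claim that for every $S\subseteq M$,
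\begin{equation}\label{claim}
\IP\Big[\bigcap_{m\in S}B_m^u\Big]\le\prod_{m\in S}(a_m+\ve_m).
\end{equation}
This implies the theorem. The second inequality in (\ref{gendec}) follows from $a_m\le\IP[B_m^v]$. For the first, apply (\ref{claim}) with $S=\{m\}$ to the complement of $A_m$. This gives
\begin{equation}\label{compl}
\IP[\cJ_m^v\in A_m]\le\IP[A_m^u]+\ve_m,
\end{equation}
and $\bigcap_mA_m^v$ is contained in the intersection of the independent events $\{\cJ_m^v\in A_m\}$.

We now prove (\ref{claim}). Add to the long words with label at most $u$ an independent Poisson process, so as to raise their intensity to $u$ times the right-hand side of (\ref{prod}). This can only help the events $B_m$. The enlarged process can be sampled in two stages. First take a Poisson process of intensity $u\pi$ on the itineraries of length at least $2$. Then replace each entry $m$ of each itinerary, independently, by a word of law $\mu(\,\cdot\cap W_m)/s_m$. Let $N_m$ be the total number of entries equal to $m$. Let $f_m(j)$ be the probability that $\cJ_m^u$, together with the letters of $j$ further independent words of this law, belongs to $B_m$. Conditioning on the itineraries, we obtain
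\begin{equation}\label{dom}
\IP\Big[\bigcap_{m\in S}B_m^u\Big]\le\IE\Big[\prod_{m\in S}f_m(N_m)\Big].
\end{equation}

Raising the level from $u$ to $v$ adds to $\cJ_m^u$ a Poisson number $Z_m$ of such words, with mean $(v-u)s_m$. Thus $a_m=\IE[f_m(Z_m)]$. Since $f_m$ is non-decreasing with values in $[0,1]$,
\begin{equation}\label{spr}
f_m(j)\le a_m+\IP[Z_m<j]\le a_m+2^j\,\IE[2^{-Z_m}]=a_m+2^je^{-(v-u)s_m/2}.
\end{equation}
Let $S'\subseteq S$, and let $n(\tau)$ count the entries of $\tau$ in $S'$. When $\tau$ has length $k$, we have $2^{n(\tau)}-1\le2^kn(\tau)$. The exponential formula for Poisson processes and (\ref{sum}) yield
\begin{equation}\label{lap}
\begin{split}
\log\IE\Big[\prod_{m\in S'}2^{N_m}\Big]&=u\sum_{\tau\text{ of length}\,\ge2}\pi(\tau)\big(2^{n(\tau)}-1\big)
\le u\sum_{k\ge2}k\,2^kb^{k-1}\sum_{m\in S'}s_m\\
&\le24\,bu\sum_{m\in S'}s_m\le\frac{v-u}4\sum_{m\in S'}s_m,
\end{split}
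\end{equation}
where we used $b\le\frac14$ and $\sum_{j\ge0}(j+2)2^{-j}=6$. Insert (\ref{spr}) in (\ref{dom}), expand the product, and apply (\ref{lap}) to each term. The result is at most $\prod_{m\in S}(a_m+e^{-(v-u)s_m/4})$, and (\ref{claim}) follows from (\ref{mass}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\ell_0\ge4000$ and $\ell_0^\nu\ge4$. We take $M=\{1,2\}^n$ and
\[
C_m=B(x_m,r),\qquad U_m=B\big(x_m,\tfrac{L_1}{1000}\big),\qquad\text{where }10L_0\le r\le\tfrac{L_1}{2000}.
\]
Fix a leaf $m$ and $1\le k\le n$. There are $2^{k-1}$ leaves $m'$ whose last common ancestor with $m$ lies $k$ generations up. For these, (\ref{emb}) gives
\[
d(x_m,x_{m'})\ge\frac{L_k}{100}-20L_{k-1}\ge\frac{L_k}{200}.
\]
As $\ov U_m\subseteq B(x_m,L_1/500)$, it follows that $d(\ov U_m,\ov U_{m'})\ge L_k/1000$. Also $d(\partial U_m,C_m)\ge L_1/2000$. By (\ref{green}) and (\ref{cap}),
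\[
b\le c\,r^\nu\Big(L_1^{-\nu}+\sum_{k\ge1}2^{k-1}L_k^{-\nu}\Big)\le c_2\Big(\frac r{L_1}\Big)^\nu,\qquad\capa(C_m)\ge c_3r^\nu.
\]
Set $c_1=(800c_2/c_3)^{1/2}$, and choose $r$ by $100c_2(r/L_1)^\nu=\delta$. Then $r/L_1=c(K)\ell_0^{-\theta}$ with $\theta=\frac{\nu-\nu'}{2\nu}\in(0,1)$. So for $\ell_0\ge c(K,\nu')$ the radius $r$ lies in the required range, and $100b\le\delta\le1$. Theorem \ref{gen} applies, and $\ve_m\le\ve$ because
\[
\frac18(v-u)\capa(C_m)\ge\frac{\delta u}8\cdot\frac{c_3\,\delta L_1^\nu}{100c_2}=\frac{\delta^2uL_1^\nu}{c_1^2}=KuL_0^\nu\ell_0^{\nu'}.\qedhere
\]
\end{proof}

\begin{remark}
1) The product structure of $E$ and the volume growth were not used. Theorem \ref{main} holds whenever (\ref{green}) is satisfied for a metric with finite balls in which neighbors are at distance at most $1$. This includes $\IZ^{d+1}$, $d\ge2$, with the sup-norm.

\smallskip\noindent
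2) The two-set renormalization step of \cite{S12}, Theorem 2.1, is no longer needed, but it follows in the same way. Take an embedding of depth $n+1$, and put $\delta_n=\delta(n+1)^{-3/2}$ and $r^\nu=c\,\delta_nL_{n+1}^\nu$, with $c$ small. For $i=1,2$ let $U_i=B(x_i,L_{n+1}/1000)$, and let $C_i$ be the union of $B(x_i,r)$ and the $2^n$ balls $B(x_m,10L_0)$ at the leaves descending from $i$. If $\ell_0\ge c(K,\nu')$, then $2^nL_0^\nu\le r^\nu\le(L_{n+1}/2000)^\nu$ for all $n$. Hence $\capa(C_i)$ is of order $r^\nu$, and $100b\le\delta_n\le1$. For $v\ge(1+\delta_n)u$ we get, with a possibly larger $c_1$,
\[
\ve_i\le\ve':=\exp\{-2K(n+1)^{-3}uL_n^\nu\ell_0^{\nu'}\}.
\]
The two inequalities of that theorem then follow from
\[
\IP[A_1^v\cap A_2^v]\le\IP[A_1^v]\big(\IP[A_2^u]+\ve'\big),\qquad\IP[B_1^u\cap B_2^u]\le\IP[B_1^v]\,\IP[B_2^v]+2\ve'.
\]
The first comes from (\ref{compl}), since $\cI^v\cap C_1$ and $\cJ_2^v$ are independent. The second comes from (\ref{gendec}) when $\IP[B_1^v]+\ve'\le1$, and from the trivial bound $\IP[B_2^v]$ otherwise. \hfill$\square$
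\end{remark}

\section{Cascades of crossings and finiteness of $\pmb{u_*}$}

In this section we turn a bound on crossings at one scale into a bound at all scales, and prove part 1) of Theorem \ref{perc}. The method is the cascading argument of \cite{S12}, Section 3.

Paths and $*$-paths are handled together. In the case of $*$-paths, all sets and centers are taken in a fixed half-plane, and ``connected'' means $*$-connected. Balls are product sets, so a $*$-path, like a path, can leave a ball only from its interior boundary. Therefore, for $r\ge1$,
\begin{equation}\label{obs}
\text{a connected set of diameter $>4r$ that meets $B(x,r)$ contains a crossing of $(x,r)$.}
\end{equation}
Note also that the endpoints of a crossing of $(x,L)$ are at distance larger than $L-1$.

We use Theorem \ref{main} with $K=1$ and $\nu'=\nu/2$. We assume $\ell_0\ge4000$ to be large enough for it to apply, with $\delta=c_1\ell_0^{-\nu/4}\le1$.

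\begin{lemma}\label{casc}
Let $u>0$, and let $(\ov p,u')$ stand for either $(p,(1+\delta)u)$ or $(\wt p,u/(1+\delta))$. There is $c_4\ge1$ such that $\ov p(u',L)$ is stretched exponentially small as soon as, for some $L_0\ge1$,
\begin{equation}\label{crit}
c_4\,\ell_0^{2\lambda}\Big(\ov p(u,L_0)+\exp\big\{-\tfrac12uL_0^\nu\ell_0^{\nu/2}\big\}\Big)\le e^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
For each $x$ and $k\ge1$, use (\ref{cover}) to fix a cover of $B(x,2L_k)$ by at most $c\ell_0^\lambda$ balls of radius $L_{k-1}$ centered in it. The endpoints of a crossing of $(x,L_k)$ lie in two of these balls, with centers $x',x''$. These centers satisfy (\ref{emb}) as children of $x$, since $d(x',x'')\ge L_k-1-2L_{k-1}$. By (\ref{obs}), the crossing contains crossings of both $(x',L_{k-1})$ and $(x'',L_{k-1})$.

Iterating, a crossing of $(x,L_n)$ contains crossings of $(x_m,L_0)$ for all leaves $m$ of an embedding of depth $n$. This embedding belongs to a fixed family of at most $(c_4\ell_0^{2\lambda})^{2^n}$ embeddings. Vacant crossings are decreasing events, occupied ones are increasing, and $u'\ge u/2$. So (\ref{dec}) and (\ref{crit}) give $\ov p(u',L_n)\le e^{-2^n}$.

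If $5L_n\le L<5L_{n+1}$, cover $B(x,L)$ by $c\ell_0^\lambda$ balls of radius $L_n$ and apply (\ref{obs}) again. This gives $\ov p(u',L)\le c\ell_0^\lambda e^{-2^n}$, where $2^n\ge(L/5L_1)^\kappa$ for $\kappa=\log2/\log\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perc}, 1)]
The probability that $x$ lies in an infinite component of $\cV^u$ is at most $p(u,L)$ for each $L$. Hence $u_*\le u_{**}$. A vacant crossing of $(x,1)$ requires a vacant point in $B(x,1)$, so $p(u,1)\le ce^{-c'u}$ by (\ref{void}). Thus (\ref{crit}) holds for $p$ with $L_0=1$, $\ell_0$ fixed and $u$ large. This proves $u_{**}<\infty$.

Given $v>u_{**}$, fix $u\in(u_{**},v)$. Choose $\ell_0$ so large that $(1+\delta)u\le v$, and that the exponential term contributes at most $(2e)^{-1}$ to (\ref{crit}) for all $L_0\ge1$. As $\liminf_Lp(u,L)=0$, some $L_0$ satisfies (\ref{crit}). Lemma \ref{casc} and monotonicity show that $p(v,L)$ is stretched exponentially small.
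\end{proof}

\section{Half-planes and positivity of $\pmb{u_*}$}

It remains to prove parts 2) and 3) of Theorem \ref{perc}. For part 2) we use a classical planar fact. If $D$ is a finite connected subset of $\cP=\IN\times\IZ$, then its \emph{exterior boundary} is $*$-connected. Here the exterior boundary is the set of points of $\cP\setminus D$ that neighbor $D$ and are linked to infinity in $\cP\setminus D$. See \cite{Tim}, Lemma 2, which applies because the unit squares generate the cycles of $\cP$.

\begin{proof}[Proof of Theorem \ref{perc}, 2)]
Let $0<u<\wt u$. The bound on $\wt p(u,L)$ follows from Lemma \ref{casc} exactly as in the last paragraph of Section 3, with an intermediate level in $(u,\wt u)$.

For $x\in\cP$ and $L\ge5$, let $F_{x,L}$ be the event that $\cI^u\cap\cP$ contains a $*$-connected set $\Gamma$ with $\diam\Gamma\ge L\vee d(x,\Gamma)$. If $j\ge0$ is minimal such that $\Gamma$ meets $B(x,2^{j+1}L)$, then $\diam\Gamma\ge2^jL$. By (\ref{cover}) and (\ref{obs}),
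\begin{equation}\label{F}
\IP[F_{x,L}]\le c\sum_{j\ge0}\wt p(u,2^jL/5),
\end{equation}
which is stretched exponentially small.

Let $D\subseteq\cP$ be finite and connected, with $x\in D$ and $\diam D\ge L-1\ge5$, and let $\Gamma$ be its exterior boundary. In each column meeting $D$, the set $\Gamma$ has one point above $D$ and one below. Hence $\diam\Gamma\ge\diam D\vee d(x,\Gamma)$, and $F_{x,L-1}$ occurs if $\Gamma\subseteq\cI^u$.

On the event in (\ref{fin}) we can take for $D$ the component of $x$, and the bound on (\ref{fin}) follows. If $\cV^u\cap\cP$ has no infinite component, we take the union of $B(x,L)\cap\cP$ with all components of $\cV^u\cap\cP$ that meet or neighbor it. So this last event has probability at most $\IP[F_{x,L-1}]$, which tends to $0$ as $L\to\infty$.
\end{proof}

For part 3) we need an initial estimate. As in \cite{S12}, Section 5, and \cite{Rath}, the point is that a segment has much smaller capacity than a ball of the same diameter.

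\begin{lemma}\label{seed}
If $\nu\ge1$, then $\wt p(L^{-\nu},L)\to0$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Fix an integer $k>\beta/2$, depending only on $\beta$, and $0<\eta<1/(4k+8)$. Let $L$ be large given $\eta$, and put $u=L^{-\nu}$. For $x\in\cP$, the set $R=B(x,2L)\cap\cP$ is a rectangle whose rows have between $2L$ and $4L+1$ points. If $Q$ is such a row and $y\in Q$, then by (\ref{green}),
\[
\sum_{y'\in Q}g(y',y)\ge c\sum_{1\le j\le L}j^{-\nu}\ge cL^{1-\nu}\log L.
\]
Summing (\ref{last}) over the points of $Q$, we obtain $u\capa(Q)\le c/\log L$.

Let $h=\lceil(\eta L)^{\beta/2}\rceil$. At most $c\eta^{-\beta/2}$ rows of $R$ have their height in $h\IZ$. By (\ref{void}), $\cI^u$ misses them all, except with probability $c\eta^{-\beta/2}/\log L$. When it does, the heights along a crossing of $(x,L)$ in $\cI^u\cap\cP$ stay strictly between $th$ and $(t+1)h$, for some integer $t$. The crossing must then travel a horizontal distance larger than $L-1$. With $\sigma=\lfloor L/(k+2)\rfloor$, it therefore meets each of the $k$ balls
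\[
D_j=B\big(((i+j)\sigma,\,th),\ \eta L\big),\qquad1\le j\le k,
\]
for one of at most $c\eta^{-\beta/2}$ pairs $(i,t)$.

These balls are at mutual distances at least $cL$. By (\ref{green}), (\ref{last}) and (\ref{cap}), we have $u\capa(D_j)\le c\eta^\nu$, and $P_z[H_{D_j}<\infty]\le c\eta^\nu$ for $z$ in any other of the balls. Take a list $j_1,\dots,j_l$ of distinct indices. By the strong Markov property, the mean number of trajectories with label at most $u$ that enter $D_{j_1},\dots,D_{j_l}$ for the first time in this order is at most $(c\eta^\nu)^l$. If $\cI^u$ meets all $k$ balls, then $\{1,\dots,k\}$ can be partitioned into such lists, realized by distinct trajectories. For a Poisson process, the mean number of such tuples of distinct trajectories is the product of the means. Since the number of partitions is a constant, $\cI^u$ meets all the $D_j$ with probability at most $c\eta^{k\nu}$. Altogether
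\[
\wt p(L^{-\nu},L)\le c\,\eta^{-\beta/2}\Big(\frac1{\log L}+\eta^{k\nu}\Big).
\]
Let $L\to\infty$ and then $\eta\to0$, recalling that $k\nu>\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perc}, 3)]
Take $u=L_0^{-\nu}$ in (\ref{crit}), with $\ov p=\wt p$. The exponential term equals $\exp\{-\frac12\ell_0^{\nu/2}\}$, and we fix $\ell_0$ so large that it contributes at most $(2e)^{-1}$. By Lemma \ref{seed}, (\ref{crit}) then holds for large $L_0$. Lemma \ref{casc} gives $\wt u\ge L_0^{-\nu}/(1+\delta)>0$.
\end{proof}

\end{document}
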